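\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Jac}{\mathcal J}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[K\"ahler-like connections on Calabi-Yau solvmanifolds]
{On K\"ahler-like Gauduchon connections on Calabi-Yau solvmanifolds: a short proof}
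\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Angella, Otal, Ugarte, and Villacampa on K\"ahler-like Gauduchon connections on six-dimensional Calabi-Yau solvmanifolds, including the determination of the Lie algebras and of the Hermitian structures. The proof uses no classification of complex structures and no computer algebra. It rests on one Bochner-type matrix identity. For balanced metrics, this identity and Lie's theorem diagonalize the connection. For non-balanced metrics, it gives an inequality that only the Strominger-Bismut connection can satisfy.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}\tableofcontents

\section*{Introduction}

This note concerns Hermitian connections that are \emph{K\"ahler-like}, meaning that their curvature has all the symmetries of the curvature of a K\"ahler metric. Yang and Zheng \cite{YZ} studied this condition for the Chern connection $\nabla^{Ch}$ and for the Levi-Civita connection. Angella, Otal, Ugarte, and Villacampa \cite{AOUV} extended it to Gauduchon's line \cite{Gau}
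$$ \nabla^\varepsilon=(1-2\varepsilon)\nabla^{Ch}+2\varepsilon\nabla^+,\qquad \varepsilon\in\R, $$
where $\nabla^+$ is the Strominger-Bismut connection.

Their main theorem deals with \emph{Calabi-Yau solvmanifolds}. These are compact quotients $\Gamma\backslash G$ of simply-connected solvable Lie groups by lattices, with an invariant complex structure that admits a non-zero invariant closed $(3,0)$-form. Our aim is to prove it by hand. The Lie algebras in the statement are recalled in Section~\ref{sec:algebras}.

\begin{thm*}[\cite{AOUV}; see Theorem~\ref{thm:main}]
Take an invariant Hermitian metric on a six-dimensional Calabi-Yau solvmanifold with Lie algebra $\fg$.
\begin{itemize}
\item A K\"ahler-like $\nabla^{Ch}$ forces the metric to be balanced and $\fg$ to be one of $\fh_1$, $\fh_5$, $\fg_1$, $\fg_2^{\alpha}$ $(\alpha\ge0)$, $\fg_8$.
\item A K\"ahler-like $\nabla^{+}$ forces the metric to be pluriclosed and $\fg$ to be one of $\fh_1$, $\fh_2$, $\fh_8$, $\fg_2^0$, $\fg_4$.
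\item A K\"ahler-like $\nabla^{\varepsilon}$ with $\varepsilon\ne0,\frac12$ forces the metric to be K\"ahler and $\fg$ to be $\fh_1$ or $\fg_2^0$.
\end{itemize}
\end{thm*}

We also recover the list of the Hermitian structures that occur (Theorem~\ref{thm:precise}).

The proof in \cite{AOUV} runs through the fourteen families of complex structures classified in \cite{COUV,FOU}, using curvature components of a general metric obtained by computer. The three assertions on the metric are now known for all compact manifolds, by Yang and Zheng \cite{YZ}, Zhao and Zheng \cite{ZZ-pluri}, and Lafuente and Stanfield \cite{LS}, respectively. The last two results take long tensor computations. For instance, \cite{LS} derives four relations among quartic contractions of the torsion, with a determinant of degree $20$ in the parameter. These results do not determine the Lie algebras. For nilmanifolds of any dimension, this is done for $\nabla^{Ch}$ and $\nabla^+$ in \cite{ZZ-nil}, in the second case by means of \cite{ZZ-pluri}.

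We use none of these theorems. The point is that, when the canonical bundle is trivial, the equality of the first two Ricci curvatures of $\nabla^\varepsilon$ becomes the matrix identity \eqref{eq:boch}. If the metric is balanced, this identity and Lie's theorem make the connection diagonal, and then flat. If it is not, the torsion reduces to a $2\times2$ matrix $A$ of trace $1$, and one entry of \eqref{eq:boch} gives $(1-2\varepsilon)^2\Re\tr A^2\le0$. For $\varepsilon\ne\frac12$, the invariance of the torsion gives $\tr A^2\in\{1,\frac12\}$, a contradiction. For $\varepsilon=\frac12$ equality holds, and the connection is again diagonal. The structure equations are then read off from the diagonal connection.

Several ingredients are known, and we reprove them in the form we need. Lemma~\ref{lem:20} is \cite[Lemma 2]{ZZ-gaud}, which goes back to \cite{YZ-flat}. Curvature formulas like those behind Lemma~\ref{lem:ricci} are in \cite{BS}, and \eqref{eq:scal} is the invariant form of an integral identity of \cite{YZ-flat,FZ}. The Lie algebra formalism is that of \cite{VYZ}. Comparing Ricci curvatures along the torsion vector is one of the steps of \cite{LS}, and the identity $P=Q$ for $\varepsilon=\frac14$ is in \cite{ZZ-gaud}. For $\nabla^+$, the plan of first showing that the torsion vector is parallel comes from \cite{ZZ-pluri}, and the frame we reach is an admissible frame in the sense of \cite{YZZ}. Our use of Lie's theorem is an algebraic version of the splitting of Hermitian-Einstein bundles \cite{Kob}; a related argument with triangular normal matrices appears in \cite{ZZ-nil}.

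\section{K\"ahler-like connections and the Chern torsion}

\subsection{Gauduchon connections}
Let $(M,J,g)$ be a Hermitian manifold. The letters $X,Y,Z,W$ denote $(1,0)$-vectors, and adjoints refer to $\ip XY:=g(X,\bar Y)$. We write $(e_k)$ for a unitary $(1,0)$-frame and $(\varphi^k)$ for its dual, and we set $\varphi^{j\bar k}:=\varphi^j\wedge\bar\varphi^k$. A subscript $k$ stands for $e_k$.

Let $D:=\nabla^{Ch}$ and let $T$ be its torsion, so that $T(X,\bar Y)=0$ and $T(X,Y)$ has type $(1,0)$. Define the endomorphisms $T_X$ of $T^{1,0}M$, the torsion form $\eta$, and the \emph{torsion vector} $V$ by
$$ T_XY:=T(X,Y),\qquad \eta(X):=\tr T_X=\ip XV . $$
Equivalently, $\sum_kT_k^*e_k=-V$. The metric is K\"ahler if and only if $T=0$, and balanced if and only if $V=0$ \cite{Mic}.

Throughout, we put
$$ t:=2\varepsilon,\qquad \nabla:=\nabla^\varepsilon . $$
Then
\begin{equation}\label{eq:nabla}
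\nabla_XY=D_XY-t\,T_XY,\qquad \nabla_{\bar X}Y=D_{\bar X}Y+t\,T_X^*Y .
\end{equation}
Indeed, for $t=1$ these formulas define a Hermitian connection whose torsion
\begin{equation}\label{eq:T+}
T^+(X,Y)=-T(X,Y),\qquad T^+(X,\bar Y)=\overline{T_X^*Y}-T_Y^*X
\end{equation}
is totally skew-symmetric, and this property characterizes $\nabla^+$.

\subsection{Curvatures}
Let $R$ and $R^D$ be the curvatures of $\nabla$ and $D$, with the convention $R(x,y)=[\nabla_x,\nabla_y]-\nabla_{[x,y]}$. Put $R_{X\bar YZ\bar W}:=\ip{R(X,\bar Y)Z}{W}$. For any Hermitian connection, the conjugate of $R_{X\bar YZ\bar W}$ is $R_{Y\bar XW\bar Z}$.

The first Bianchi identity \cite[Chapter III, Theorem 5.3]{KN} states that the cyclic sums of $R^D(x,y)z$ and of $(D_xT)(y,z)+T(T(x,y),z)$ agree. Since $R^D$ has type $(1,1)$, it splits into
\begin{gather}
\sum_{\rm cyc}(D_XT)(Y,Z)=\Jac(X,Y,Z):=\sum_{\rm cyc}T(X,T(Y,Z)),\label{eq:B30}\\
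(D_{\bar Y}T)(X,Z)=R^D(Z,\bar Y)X-R^D(X,\bar Y)Z.\label{eq:B21}
\end{gather}
The curvature of a connection $D+\gamma$ is $R^D(x,y)+(D_x\gamma)_y-(D_y\gamma)_x+\gamma_{T(x,y)}+[\gamma_x,\gamma_y]$. By \eqref{eq:nabla}, this gives
\begin{align}
R(X,Y)&=-t\big((D_XT)_Y-(D_YT)_X+T_{T(X,Y)}\big)+t^2[T_X,T_Y],\label{eq:R20}\\
R(X,\bar Y)&=R^D(X,\bar Y)+t(D_{\bar Y}T)_X+t\big((D_{\bar X}T)_Y\big)^*-t^2[T_X,T_Y^*].\nonumber
\end{align}
By \eqref{eq:B21} and its conjugate, the second formula reads
\begin{equation}\label{eq:R11}
R_{X\bar YZ\bar W}=(1-2t)R^D_{X\bar YZ\bar W}+tR^D_{Z\bar YX\bar W}+tR^D_{X\bar WZ\bar Y}-t^2\ip{[T_X,T_Y^*]Z}{W}.
\end{equation}

\subsection{K\"ahler-like symmetries}
The connection $\nabla$ is \emph{K\"ahler-like} if $R(Jx,Jy)=R(x,y)$ and the cyclic sum of $R(x,y)z$ vanishes. Splitting into types, this means that
\begin{equation}\label{eq:KL}\tag{KL}
R(X,Y)=0,\qquad R(X,\bar Y)Z=R(Z,\bar Y)X .
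\end{equation}
We draw one lemma from each of the two conditions.

\begin{lem}\label{lem:20}
If $\nabla$ is K\"ahler-like and $t\neq0$, then $(2t-1)\Jac=0$ and
\begin{equation}\label{eq:dT}
(\nabla_XT)(Y,Z)=(t-1)\,T(X,T(Y,Z)).
\end{equation}
\end{lem}

\begin{proof}
Write $\Jac=\Jac(X,Y,Z)$. By \eqref{eq:R20},
$$ (D_XT)(Y,Z)+(D_YT)(Z,X)=t[T_X,T_Y]Z+T(Z,T(X,Y)). $$
The left-hand side is $\Jac-(D_ZT)(X,Y)$ by \eqref{eq:B30}, and $[T_X,T_Y]Z=\Jac-T(Z,T(X,Y))$. Hence
$$ (D_ZT)(X,Y)=(t-1)\big(T(Z,T(X,Y))-\Jac\big). $$
The cyclic sum of this identity is $(2t-1)\Jac=0$. Since $(\nabla_ZT)(X,Y)=(D_ZT)(X,Y)-t\Jac$ by \eqref{eq:nabla}, we get \eqref{eq:dT}.
\end{proof}

Consider the following endomorphisms of $T^{1,0}M$:
$$ U:=T_V,\quad NX:=D_XV,\quad P:=\sum_kT_k^*T_k,\quad Q:=\sum_kT_kT_k^*,\quad S:=\sum_kR^D(e_k,\bar e_k). $$

\begin{lem}\label{lem:ricci}
If $\nabla$ is K\"ahler-like and the Chern-Ricci form $\sum_kR^D_{X\bar Yk\bar k}$ vanishes, then
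\begin{align}
\textstyle\sum_kR(e_k,\bar e_k)&=t(N+N^*),\label{eq:ric1}\\
(1-2t)S&=t^2(Q-P),\label{eq:ric2}\\
tN+(3t-1)N^*&=tS-t^2(P+U^*).\label{eq:ric3}
\end{align}
\end{lem}

\begin{proof}
The trace of \eqref{eq:B21} in $Z$ gives $\sum_kR^D_{k\bar YX\bar k}=(D_{\bar Y}\eta)(X)=\ip{N^*X}Y$. By conjugation, $\sum_kR^D_{X\bar kk\bar Y}=\ip{NX}Y$. Moreover,
$$ \sum_k\ip{[T_k,T_Y^*]X}{e_k}=-\ip{T_Y^*X}{V}+\sum_k\ip{T_kX}{T_kY}=\ip{(U^*+P)X}{Y}. $$
Contracting \eqref{eq:R11} in three ways, we therefore find
\begin{align*}
\textstyle\sum_kR_{X\bar Yk\bar k}&=\ip{t(N+N^*)X}{Y},\\
\textstyle\sum_kR_{k\bar kX\bar Y}&=\ip{\big((1-2t)S+t(N+N^*)-t^2(Q-P)\big)X}{Y},\\
\textstyle\sum_kR_{k\bar YX\bar k}&=\ip{\big((1-2t)N^*+tS-t^2(P+U^*)\big)X}{Y}.
\end{align*}
The three left-hand sides are equal, because \eqref{eq:KL} and its conjugate make $R_{X\bar YZ\bar W}$ symmetric in $X,Z$ and in $Y,W$.
\end{proof}

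\section{Invariant Hermitian geometry on Calabi-Yau solvmanifolds}

From now on, $M=\Gamma\backslash G$ is a six-dimensional solvmanifold with an invariant Hermitian structure and with holomorphically-trivial canonical bundle. As in \cite{AOUV}, we call $M$ \emph{Calabi-Yau} if the trivializing form is invariant. The Lie algebra $\fg$ of $G$ is solvable, and it is unimodular because $G$ has a lattice \cite[Lemma 6.2]{Mil}. Vector fields and frames are taken in the solvable subalgebra $\fp:=\fg^{1,0}$ of $\fg\otimes\C$.

\subsection{Metric formulas}
Let $C_X$ and $L_X=C_X-tT_X$ be the endomorphisms of $\fp$ given by $D_X$ and $\nabla_X$. The connections being Hermitian, $D_{\bar X}$ and $\nabla_{\bar X}$ act on $\fp$ as $-C_X^*$ and $-L_X^*$. By the definition of the torsion,
\begin{equation}\label{eq:brackets}
[X,Y]=C_XY-C_YX-T_XY,\qquad [X,\bar Y]=C_Y^*X-\overline{C_X^*Y}.
\end{equation}
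Thus $0=\tr\ad_X=\big(\tr C_X-\sum_k\ip{C_kX}{e_k}-\eta(X)\big)-\tr C_X$, that is, $\sum_kC_k^*e_k=-V$. It follows that
\begin{equation}\label{eq:unimod}
\sum_k[e_k,\bar e_k]=\bar V-V,\qquad \tr N=-|V|^2,\qquad \sum_kL_k^*e_k=(t-1)V .
\end{equation}

Let $\Omega$ be a nowhere vanishing holomorphic $(3,0)$-form. Up to a constant factor, the Chern-Ricci form is $i\partial\bar\partial\log|\Omega|^2$. This form is invariant, non-positive at a maximum of $|\Omega|$, and non-negative at a minimum. So it vanishes, and Lemma~\ref{lem:ricci} applies. If $M$ is Calabi-Yau, then $D_{\bar X}\Omega=0$ gives moreover $\tr C_X=0$.

\begin{prop}
If $\nabla$ is K\"ahler-like, then, with $|T|^2:=\tr P$,
\begin{gather}
\sum_k[L_k^*,L_k]+L_V+L_V^*=t(N+N^*),\label{eq:boch}\tag{Boch}\\
t^2|T|^2=(4t-1-t^2)\,|V|^2.\label{eq:scal}\tag{Scal}
\end{gather}
\end{prop}

\begin{proof}
By the definition of $R$ and by \eqref{eq:unimod}, the left-hand side of \eqref{eq:boch} is $\sum_kR(e_k,\bar e_k)$. So \eqref{eq:boch} is \eqref{eq:ric1}. Identity \eqref{eq:scal} is the trace of \eqref{eq:ric3}, since $\tr U=|V|^2=-\tr N$ and $\tr S$ is the trace of the Chern-Ricci form.
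\end{proof}

We call an invariant Hermitian connection \emph{diagonal} if $\nabla e_j=\theta_j\otimes e_j$ for some unitary basis of $\fp$. The $1$-forms $\theta_j$ are then imaginary, the curvature is $\operatorname{diag}(d\theta_j)$, and the torsion $T^\nabla$ satisfies
\begin{equation}\label{eq:structure}
d\varphi^j=-\theta_j\wedge\varphi^j+\varphi^j\circ T^\nabla .
\end{equation}
Condition \eqref{eq:KL} says that $d\theta_j$ has type $(1,1)$ and that $d\theta_j(e_k,\bar Y)=0$ for $k\ne j$. As $d\theta_j$ is imaginary, a diagonal connection is K\"ahler-like if and only if
\begin{equation}\label{eq:diagKL}
d\theta_j\in\R\,\varphi^{j\bar j}\quad\text{for all } j.
\end{equation}

\subsection{Lie algebras}\label{sec:algebras}
We keep the names used in \cite{AOUV}. A Lie algebra is given by the differentials of a real coframe $(f^1,\dots,f^6)$, with $12$ standing for $f^1\wedge f^2$. The algebra $\fh_1$ is abelian, $\fh_5$ is the real algebra underlying the complex Heisenberg algebra, and
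$$ \fh_2=(0,0,0,0,12,34),\qquad \fh_8=(0,0,0,0,0,12). $$
For each of the other algebras, Table~\ref{table} gives complex $1$-forms in terms of which four of the six equations read
\begin{equation}\label{eq:lambda}
d\varphi^1=\lambda\wedge\varphi^1,\qquad d\varphi^2=-\lambda\wedge\varphi^2 .
\end{equation}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|}
\hline
Lie algebra & $\varphi^1$ & $\varphi^2$ & $\lambda$\\ \hline
$\fg_1=(15,-25,-35,45,0,0)$ & $f^1+if^4$ & $f^2+if^3$ & $-f^5$\\ \hline
$\fg_2^\alpha=(\alpha{\cdot}15+25,\,-15+\alpha{\cdot}25,$ & $f^1+if^2$ & $f^3-if^4$ & $(i-\alpha)f^5$\\
$\qquad\ \ -\alpha{\cdot}35+45,\,-35-\alpha{\cdot}45,\,0,0)$ & & & \\ \hline
$\fg_4=(23,-36,26,-56,46,0)$ & $f^2+if^3$ & $f^4-if^5$ & $-if^6$\\ \hline
$\fg_8=(16-25,15+26,-36+45,-35-46,0,0)$ & $f^1+if^2$ & $f^3+if^4$ & $-f^6-if^5$\\ \hline
\end{tabular}
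\medskip
\caption{The non-nilpotent Lie algebras in Theorem~\ref{thm:main}.}\label{table}
\end{table}

Suppose that a $(1,0)$-coframe satisfies \eqref{eq:lambda} with $d\varphi^3=0$ and $\lambda\in\C\varphi^3+\C\bar\varphi^3$. By the table, $\fg$ is $\fg_8$ if $\Re\lambda$ and $\Im\lambda$ are independent. Otherwise $\lambda$ is a complex multiple of a real form. Then $\fg$ is $\fh_1$ if $\lambda=0$, it is $\fg_1$ if $\lambda\neq0$ is real, and it is some $\fg_2^\alpha$ if $\lambda$ is not real, with $\alpha=0$ if $\lambda$ is imaginary. We may take $\alpha\geq0$, since conjugating $\varphi^1,\varphi^2$ and changing the sign of $f^5$ replaces $\alpha$ by $-\alpha$.

\section{K\"ahler-like Gauduchon connections in dimension six}

\begin{thm}\label{thm:main}
Let $M=\Gamma\backslash G$ be a six-dimensional solvmanifold with an invariant Hermitian structure and holomorphically-trivial canonical bundle. Assume that $\nabla^\varepsilon$ is K\"ahler-like.
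\begin{itemize}
\item If $\varepsilon=0$, the metric is balanced and Chern-flat. For $M$ Calabi-Yau, $\fg$ is isomorphic to $\fh_1$, $\fh_5$, $\fg_1$, $\fg_2^\alpha$ with $\alpha\ge0$, or $\fg_8$.
\item If $\varepsilon=\frac12$, the metric is pluriclosed. For $M$ Calabi-Yau, $\fg$ is isomorphic to $\fh_1$, $\fh_2$, $\fh_8$, $\fg_2^0$, or $\fg_4$.
\item If $\varepsilon\neq0,\frac12$, the metric is K\"ahler. For $M$ Calabi-Yau, $\fg$ is isomorphic to $\fh_1$ or $\fg_2^0$.
\end{itemize}
\end{thm}

The next statement gives the refined list of \cite{AOUV}, written in a unitary coframe.

\begin{thm}\label{thm:precise}
For $M$ Calabi-Yau, $\nabla^\varepsilon$ is K\"ahler-like if and only if one of the following holds.
\begin{itemize}
\item[(I)] $\varepsilon=0$ and $(\fg,J)$ is a complex Lie algebra. The metric is arbitrary.
\item[(II)] Some unitary coframe satisfies \eqref{eq:lambda} with $\lambda\in\C\varphi^3+\C\bar\varphi^3$ and $d\varphi^3=0$, and either $\varepsilon=0$ or $\lambda$ is imaginary. The metric is K\"ahler exactly when $\lambda$ is imaginary.
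\item[(III)] $\varepsilon=\frac12$, and some unitary coframe satisfies \eqref{eq:lambda} with $\lambda\in\C\varphi^3+\C\bar\varphi^3$ closed and imaginary, and
$$ d\varphi^3=\bar a_1\varphi^{1\bar1}+\bar a_2\varphi^{2\bar2},\qquad (a_1,a_2)\ne(0,0),\quad \Re(a_1\bar a_2)=0 . $$
\end{itemize}
\end{thm}

We prove the two theorems together. In Sections~\ref{sec:bal} and~\ref{sec:nonbal}, $\nabla$ is K\"ahler-like.

\subsection{Balanced metrics}\label{sec:bal}

\begin{prop}\label{prop:bal}
If $V=0$, then $t=0$ or the metric is K\"ahler. In both cases $\nabla=D$ is diagonal and flat.
\end{prop}

\begin{proof}
By \eqref{eq:scal} we have $tT=0$, so $\nabla=D$. Since $R(X,Y)=0$, the map $X\mapsto C_X$ is a representation of the solvable algebra $\fp$. By Lie's theorem there is a unit vector $e$ with $C_ke=c_ke$ for all $k$. Now \eqref{eq:boch} reads $\sum_k[C_k^*,C_k]=0$, whence
$$ \sum_k|C_k^*e|^2=\sum_k|c_k|^2=\sum_k|\ip{C_k^*e}{e}|^2 . $$
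Therefore $C_k^*e\in\C e$, and the $C_k$ preserve $e^\perp$. Repeating the argument on $e^\perp$, we see that $D$ is diagonal. The Chern-Ricci form $\sum_jd\theta_j$ vanishes, so each $d\theta_j$ vanishes by \eqref{eq:diagKL}.
\end{proof}

\begin{prop}\label{prop:bal-list}
If $V=0$ and $M$ is Calabi-Yau, then {\rm(I)} or {\rm(II)} holds. The algebra $\fg$ is one of $\fh_1$, $\fh_5$, $\fg_1$, $\fg_2^\alpha$, $\fg_8$, and it is $\fh_1$ or $\fg_2^0$ if the metric is K\"ahler.
\end{prop}

\begin{proof}
Put $c_{jk}:=\theta_j(e_k)$. We have
$$ c_{jj}=0,\qquad \sum_jc_{jk}=0,\qquad c_{jk}\,\bar c_{kj}=0 . $$
The first relation is the last identity in \eqref{eq:unimod}, and the second is $\tr C_k=0$. The third is $\theta_j([e_k,\bar e_j])=0$, as $[e_k,\bar e_j]=\bar c_{kj}e_k-c_{jk}\bar e_j$ by \eqref{eq:brackets}.

Suppose that all $c_{jk}$ vanish. Then $[\fp,\bar\fp]=0$, so $\fg$ is a complex Lie algebra, and $T_X=-\ad_X$ is traceless on $\fp$. A two-dimensional ideal of $\fp$ is then unimodular, hence abelian. A complementary vector acts on it by a traceless matrix, which is zero, non-zero nilpotent, or conjugate to a non-zero multiple of $\operatorname{diag}(1,-1)$. This gives $\fh_1$, $\fh_5$, or $\fg_8$. If $t=0$ we are in case (I). The metric is K\"ahler only for $\fh_1$, which is case (II) with $\lambda=0$.

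Otherwise, renumber so that $c:=c_{13}\ne0$. The three relations give successively $c_{23}=-c$, then $c_{31}=c_{32}=0$, then $c_{21}=c_{12}=0$. Thus
$$ \theta_1=-\theta_2=c\varphi^3-\bar c\bar\varphi^3,\qquad\theta_3=0 . $$
The form $d\varphi^3=\varphi^3\circ T$ has type $(2,0)$, so $d\theta_1=0$ forces it to vanish. By \eqref{eq:B21} and \eqref{eq:KL} we have $D_{\bar e_3}T=0$, which says that $\operatorname{diag}(1,-1,0)$ is a derivation of $T$. Together with $\varphi^3\circ T=0$ and $\eta=0$, this gives
$$ T(e_3,e_1)=ae_1,\qquad T(e_3,e_2)=-ae_2,\qquad T(e_1,e_2)=0 $$
for some $a\in\C$. Now \eqref{eq:structure} gives \eqref{eq:lambda} with $\lambda=a\varphi^3-\theta_1$, and $T=0$ if and only if $\lambda$ is imaginary. This is case (II), and $\fg$ was identified in Section~\ref{sec:algebras}.
\end{proof}

\subsection{Non-balanced metrics}\label{sec:nonbal}
Let $V\ne0$. Then $t\ne0$ by \eqref{eq:scal}, so Lemma~\ref{lem:20} applies. Multiplying the metric by a constant affects neither $\nabla$ nor the conclusions, so we assume $\tr U=|V|^2=1$. Put $\fa:=\ker\eta=V^\perp$.

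\begin{prop}\label{prop:nonbal}
We have $t=1$ and $\nabla V=0$. Moreover, $T(\fp,\fp)\subset\fa$ and $T(\fa,\fa)=0$.
\end{prop}

\begin{proof}
\emph{Step 1: $t\neq\frac12$.} Suppose that $t=\frac12$. Then $P=Q$ by \eqref{eq:ric2}. Regard $T$ as a non-zero map $\wedge^2\fp\to\fp$ between spaces of dimension three. It factors through $\wedge^2(\fp/\ker P)$, and its image is $(\ker Q)^\perp$. Its rank $r$ therefore satisfies $0<r\le\binom r2$, so $T$ is invertible. By \eqref{eq:dT},
$$ L_V\circ T-T\circ\hat L_V=(t-1)\,U\circ T, $$
where $\hat L_V$ is the derivation of $\wedge^2\fp$ induced by $L_V$, which has trace $2\tr L_V$. Composing with $T^{-1}$ and taking traces, we get $\tr L_V=1-t$. But the trace of \eqref{eq:boch} is $\Re\tr L_V=-t$, a contradiction.

\smallskip
\emph{Step 2: the shape of $T$.} By Step 1 and Lemma~\ref{lem:20}, $\Jac=0$. So $T$ is a Lie bracket, and $\eta$ is the trace of its adjoint representation. Hence $T$ takes values in $\fa$, and the two-dimensional algebra $(\fa,T)$ is unimodular, so abelian. Put $A:=U|_{\fa}$ and $p:=\tr A^2$. Then $\tr A=1$ and $T_X|_\fa=\eta(X)A$, so that $\tr(T_XT_Y)=p\,\eta(X)\eta(Y)$. The trace of \eqref{eq:dT} in $Z$ becomes
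\begin{equation}\label{eq:etaL}
\eta(L_XY)=\mu\,\eta(X)\eta(Y),\qquad \mu:=(1-t)p .
\end{equation}
In particular, $L_X$ preserves $\fa$, and $L_X^*V\in\C V$.

\smallskip
\emph{Step 3: the Bochner inequality.} Apply \eqref{eq:boch} to $V$ and pair with $V$. We have $NV=L_VV$, $\ip{L_VV}V=\mu$, and $|L_k^*V|=|\ip{L_kV}{V}|$. If $\pi$ is the orthogonal projection onto $\fa$, we obtain
\begin{equation}\label{eq:sign}
\sum_k|\pi L_kV|^2=2(t-1)\Re\mu=-2(1-t)^2\Re p .
\end{equation}

\smallskip
\emph{Step 4: $t=1$.} Suppose that $t\neq1$. With $B:=L_V|_\fa$, identity \eqref{eq:dT} for $X=Y=V$ and $Z\in\fa$ reads
$$ [B,A]-\mu A=(t-1)A^2 . $$
Multiplying by $A$ and taking traces gives $p^2=\tr A^3$. So the eigenvalues $a_1,a_2$ of $A$ satisfy
$$ 0=\tr A\,\tr A^3-(\tr A^2)^2=a_1a_2(a_1-a_2)^2 . $$
As $a_1+a_2=1$, we get $p=1$ or $p=\frac12$, which contradicts \eqref{eq:sign}.

Hence $t=1$ and $\mu=0$. Now \eqref{eq:etaL} and \eqref{eq:sign} give $L_X^*V=L_XV=0$, that is, $\nabla V=0$.
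\end{proof}

\begin{prop}\label{prop:bismut}
The metric is pluriclosed. If $M$ is Calabi-Yau, then {\rm(III)} holds and $\fg$ is $\fh_2$, $\fh_8$, or $\fg_4$.
\end{prop}

\begin{proof}
Since $t=1$ and $\nabla V=0$, we have $N=-U$. Then \eqref{eq:ric2} gives $S=P-Q$, and \eqref{eq:ric3} becomes $Q=U+U^*$. Take $e_3=V$. Then $T_3=U$ and $T_jX=-\eta(X)Ue_j$ for $j=1,2$, so that $Q=2UU^*$. Thus $2AA^*=A+A^*$, which says that the traceless matrix $2A-1$ is unitary. Consequently $A$ has a unitary eigenbasis $e_1,e_2$, with eigenvalues $a_{1,2}=\frac12(1\pm\zeta)$ for some $|\zeta|=1$. In particular,
$$ a_1\ne a_2,\qquad \Re(a_1\bar a_2)=0 . $$
By \eqref{eq:dT}, $\nabla_XT=0$. So $L_X|_\fa$ commutes with $A$, and $\nabla$ is diagonal with $\theta_3=0$.

The torsion is given by $T(e_3,e_j)=a_je_j$ and $T(e_1,e_2)=0$. Inserting \eqref{eq:T+} into \eqref{eq:structure}, we get, for $j=1,2$,
\begin{equation}\label{eq:bismut}
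d\varphi^j=\lambda_j\wedge\varphi^j,\qquad d\varphi^3=\bar a_1\varphi^{1\bar1}+\bar a_2\varphi^{2\bar2},\qquad\text{where }\ \lambda_j:=\bar a_j\bar\varphi^3-a_j\varphi^3-\theta_j .
\end{equation}
The $\lambda_j$ are imaginary, so $\varphi^{1\bar1}$ and $\varphi^{2\bar2}$ are closed. For $\omega=i\sum_k\varphi^{k\bar k}$ this gives $\bar\partial\omega=i\,d\varphi^3\wedge\bar\varphi^3$, and
$$ \partial\bar\partial\omega=i\,d\varphi^3\wedge d\bar\varphi^3=-2i\Re(a_1\bar a_2)\,\varphi^{1\bar1}\wedge\varphi^{2\bar2}=0 . $$

Let $M$ be Calabi-Yau. Since $\varphi^1\wedge\varphi^2\wedge\varphi^3$ is closed, the imaginary form $\lambda_1+\lambda_2$ has no $(0,1)$-part. So $\lambda:=\lambda_1=-\lambda_2$. By $d^2=0$, the $2$-form $d\lambda$ has zero wedge product with each of $\varphi^1,\bar\varphi^1,\varphi^2,\bar\varphi^2$, and hence vanishes. By \eqref{eq:unimod} we have $\theta_j(e_j)=0$, so $\lambda(e_1)=\lambda(e_2)=0$. This is case (III).

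Write $\lambda=b\varphi^3-\bar b\bar\varphi^3$. Then $d\lambda=0$ means that $\Re(b\bar a_1)=\Re(b\bar a_2)=0$. If $a_1a_2\neq0$, then $a_1,a_2$ is a real basis of $\C$, so $b=0$. Setting $\varphi^1=f^1+if^2$, $\varphi^2=f^3+if^4$, and $\varphi^3=-2i(\bar a_1f^5+\bar a_2f^6)$, we obtain $\fh_2$. Otherwise we may assume $(a_1,a_2)=(1,0)$. Then $b$ is imaginary and
$$ \lambda=2b\Re\varphi^3,\qquad d\Re\varphi^3=0,\qquad d\Im\varphi^3=-2\Re\varphi^1\wedge\Im\varphi^1 . $$
This is $\fh_8$ if $b=0$, and $\fg_4$ if $b\ne0$, by Table~\ref{table}.
\end{proof}

\subsection{Conclusion of the proofs}
If $\varepsilon\ne\frac12$, then $V=0$ by Proposition~\ref{prop:nonbal}, and Propositions~\ref{prop:bal} and~\ref{prop:bal-list} apply. If $\varepsilon=\frac12$, then either $V=0$, the metric is K\"ahler, and the same two propositions apply, or $V\neq0$ and Proposition~\ref{prop:bismut} applies. This proves Theorem~\ref{thm:main} and the necessity in Theorem~\ref{thm:precise}.

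It remains to check sufficiency. In case (I), \eqref{eq:brackets} gives $C=0$, so $D$ is flat. In case (II), write $\lambda=a\varphi^3-\theta$ with $\theta$ imaginary. The diagonal connection with forms $(\theta,-\theta,0)$ is flat, and by \eqref{eq:structure} its torsion has no $(1,1)$-part, so it is $D$. It is torsion-free exactly when $\lambda$ is imaginary, and then it equals every $\nabla^\varepsilon$. In case (III), put $\theta_3=0$ and define $\theta_1,\theta_2$ by \eqref{eq:bismut} with $\lambda_1=-\lambda_2=\lambda$. The torsion of this diagonal connection has the form \eqref{eq:T+}, so the connection is $\nabla^+$. Finally, $d\theta_j=-2|a_j|^2\varphi^{j\bar j}$ for $j=1,2$. So $\nabla^+$ is K\"ahler-like by \eqref{eq:diagKL}, and it is not flat. \qed

\begin{rmk}
The lattice served only to show that $\fg$ is unimodular and that the Chern-Ricci form vanishes. Both theorems therefore hold for left-invariant structures on six-dimensional unimodular solvable Lie groups with a non-zero invariant closed $(3,0)$-form.
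\end{rmk}

\begin{rmk}
The invariance of the trivializing form, which is the standing convention of \cite{AOUV}, is not automatic, as Andrada and Tolcachier \cite{AT} observed. An example of their kind shows that the lists of Lie algebras need it. Let $G$ be $\C^3$ with the product
$$ z\cdot w=(z_1+e^{2\pi i\Re z_3}w_1,\ z_2+w_2,\ z_3+w_3). $$
The flat K\"ahler structure is left-invariant, and $\Gamma=\mathbb Z[i]^3$ acts by translations, so $\Gamma\backslash G$ is a flat complex torus. Its Lie algebra is not nilpotent and has a two-dimensional derived algebra, so it is in none of the lists.
\end{rmk}

\end{document}
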